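\documentclass[12pt,letterpaper,leqno]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\op}{\mathrm{op}}

\begin{document}
\title[A Short Derivation of the 2D Cubic Focusing NLS]{A Short Derivation of
the 2D Cubic Focusing NLS from Quantum Many-body Evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ bosons in the plane with an attractive pair interaction of
range $N^{-\beta}$ whose strength is below the Gagliardo--Nirenberg threshold.
For $\beta<1/6$, X.~Chen and Holmer proved that asymptotically factorized data
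with bounded energy per particle evolve according to the focusing cubic NLS.
We give a short proof of their theorem, valid for all $\beta<1/2$ and with or
without the trap. We show that the expected \emph{logarithm} of the number of
excited particles has a time derivative controlled by the expected kinetic
energy. Only the first moment of the Hamiltonian is therefore needed, and the
proof uses no hierarchy, de Finetti theorem, compactness argument, or
regularization of the data.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a Bose--Einstein condensate, almost all particles of a cold dilute gas share
one wave function, and this wave function is expected to solve a cubic
nonlinear Schr\"odinger equation (NLS). If the particles attract each other,
the NLS is focusing and the gas may collapse. The planar case is critical:
kinetic and interaction energies scale alike, so the strength of the
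attraction decides whether collapse is possible.

The microscopic model is the following. A state of $N$ bosons is a function
$\psi_N\in L^2_s(\R^{2N})$, symmetric in $x_1,\dots,x_N\in\R^2$. It evolves by
$i\partial_t\psi_N=H_N\psi_N$, where
\begin{equation}\label{E:H}
H_N=\sum_{j=1}^N S_j^2+\frac1N\sum_{i<j}V_{Nij},
\qquad S^2=-\triangle+\omega^2|x|^2 .
\end{equation}
Here $V_{Nij}=V_N(x_i-x_j)$ and $V_N(x)=N^{2\beta}V(N^\beta x)$. For $V\le0$
and $b_0=\|V\|_{L^1}$, the expected limit equation is
\begin{equation}\label{E:NLS}
i\partial_t\phi=S^2\phi-b_0|\phi|^2\phi,\qquad \phi(0)=\phi_0 .
\end{equation}
The two evolutions are compared through the marginal densities
$\gamma_N^{(k)}=\Tr_{k+1,\dots,N}|\psi_N\rangle\langle\psi_N|$. We write
$\|\cdot\|$ for the $L^2$ norm and $\Sigma$ for the form domain of $S^2$. Inner
products are linear in the second slot.

\begin{definition}
Let $C_{gn}$ be the smallest constant such that
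\begin{equation}\label{E:GN}
\|u\|_{L^4}^4\le C_{gn}^4\|u\|^2\|\nabla u\|^2
\qquad\text{for all }u\in H^1(\R^2).
\end{equation}
\end{definition}

\begin{theorem}[Main Theorem]\label{T:main}
Let $V\le0$ be an even Schwartz function with $b_0=\|V\|_{L^1}<2/C_{gn}^4$. Let
$\omega\in\R$ and $0<\beta<\frac12$. Let $\psi_N(t)=e^{-itH_N}\psi_N(0)$, where
$\psi_N(0)\in L^2_s(\R^{2N})$ satisfies

(a) $\|\psi_N(0)\|=1$;

(b) $a_N:=\Tr\big|\gamma_N^{(1)}(0)-|\phi_0\rangle\langle\phi_0|\big|\to0$ for
some $\phi_0\in\Sigma$;

(c) $\sup_N N^{-1}\langle\psi_N(0),H_N\psi_N(0)\rangle<\infty$.

\noindent Let $\phi$ solve \eqref{E:NLS}, and put
$\delta_N=a_N+N^{2\beta-1}+N^{-2\beta}$. Then for every $T>0$ there is a $C_T$
such that, for all $k\ge1$ and $N\ge\max(k,3)$,
\begin{equation}\label{E:rate}
\sup_{0\le t\le T}\Tr\Big|\gamma_N^{(k)}(t)
-|\phi(t)\rangle\langle\phi(t)|^{\otimes k}\Big|
\le C_T\sqrt{\frac{k}{\log(1+1/\delta_N)}} .
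\end{equation}
In particular, the left side tends to zero as $N\to\infty$.
\end{theorem}

For $\omega\ne0$ and $\beta<\frac16$, the convergence statement is the main
theorem of X.~Chen and Holmer \cite[Theorem 1.1]{CH}. Their hypothesis that
$\|V\|_{L^1}<2\alpha/C_{gn}^4$ for some $\alpha\in(0,1)$ is equivalent to ours.
Their second formulation \cite[Theorem 1.2]{CH} assumes more than (c), so it is
covered too.\footnote{The propagator is printed as $e^{itH_N}$ in \cite{CH}, but
the equation used there is $i\partial_t\psi_N=H_N\psi_N$, as here.}

The proof in \cite{CH} follows the BBGKY strategy of Erd\H{o}s, Schlein, \& Yau
\cite{ESY}, carried out for repulsive 2D gases by Kirkpatrick, Schlein, \&
Staffilani \cite{KSS}. It obtains the stability bound $H_N\ge-CN$ from a quantum
de Finetti theorem, as in \cite{LNR1}, and then proves coercivity for every
power of $H_N$. A compactness argument, a uniqueness theorem for the limiting
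hierarchy (see \cite{CHPS}), and the removal of an energy cutoff complete the
derivation. The stability step has since been improved. Lewin \cite{Lewin} gave
an elementary argument for $\beta\le\frac12$, and larger $\beta$ are treated in
\cite{LNR2,NR,JV}. In this way Lewin, Nam, \& Rougerie \cite{LNR2} extended the
theorem of \cite{CH} to $\beta<\frac34$, keeping the other steps.

There are also derivations without hierarchies. Jeblick \& Pickl \cite{JP} use
Pickl's counting method \cite{Pickl,KP}. Nam \& Napi\'orkowski \cite{NN},
Bo{\ss}mann, Dietze, \& Nam \cite{BDN}, and Reichmann \cite{Rei} use Bogoliubov
theory. These works reach larger $\beta$ and better rates than we do. However,
they assume at least $H^4$ regularity of $\phi_0$ and a polynomial rate in (b),
so they do not contain the theorem of \cite{CH}.

Our proof uses the counting method, and is closest to \cite{JP}. It needs one
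static estimate.

\begin{theorem}\label{T:pair}
Let $V\le0$ be an even Schwartz function and $C_V=(2\pi)^{-2}\|\hat V\|_{L^1}$.
For all $N\geq1$, all $m\ge2$, and all symmetric $\Psi\in H^1(\R^{2m})$,
\begin{equation}\label{E:pair}
\langle\Psi,|V_{N12}|\Psi\rangle\le b_0C_{gn}^4\|\nabla_1\Psi\|^2
+\frac{C_VN^{2\beta}}{m-1}\|\Psi\|^2 .
\end{equation}
\end{theorem}

This inequality is essentially contained in \cite[\S3]{Lewin}, which builds on
L\'evy-Leblond \cite{LL} and Lieb \& Yau \cite{LY}. We prove it by a shortened
form of that argument, in which all particles but one are frozen.

To motivate the rest, suppose that $\phi$ and $\phi+\eta$ both solve
\eqref{E:NLS}. Then \eqref{E:GN} gives
\[
\frac{d}{dt}\|\eta\|^2\lesssim
\|\phi\|_{L^\infty}^2\|\eta\|^2+\|\eta\|_{L^4}^4
\lesssim\big(\|\phi\|_{L^\infty}^2+\|\nabla\eta\|^2\big)\|\eta\|^2 .
\]
In the $N$-body problem, $\|\eta\|^2$ and $\|\nabla\eta\|^2$ become two
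commuting observables: the fraction $n$ of excited particles, and their kinetic
energy. Condition (c) controls only the expectation of the second. This does
not control the expectation of the product, which a Gronwall argument for $n$
would need; in \cite{JP} the product is handled by assuming that the energy has
small variance. We differentiate the expectation of $\log(1+n/\delta)$
instead. The factor $n$ then cancels, and the expected kinetic energy is all
that remains.

The logarithm is borrowed from the estimates of Crippa \& De Lellis \cite{CDL}
for flows of Sobolev vector fields, and nonlinear functions of $n$ are a
familiar tool in the counting method \cite{KP}. What appears to be new here is
the combination of the logarithmic weight with Theorem \ref{T:pair}, applied to
the excited particles alone.

\subsection{Organization of the paper}

In \S\ref{S:energy} we prove Theorem \ref{T:pair} and apply it twice, first to
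all $N$ particles and then to the excited ones. In \S\ref{S:derivation} we
prove Theorem \ref{T:main}. Apart from textbook inequalities, the only result
we quote is the local well-posedness of \eqref{E:NLS}. The higher energy
estimates of \cite{CH} are not needed, and we do not reprove them.

Throughout, $N\ge3$. The letter $C$ denotes a constant that may depend on
$V,\beta,\omega,\phi_0$ and the supremum in (c), but on nothing else.

\section{Stability of Matter / Energy Estimates}\label{S:energy}

\subsection{Stability of Matter}

\begin{proposition}\label{P:kinetic}
Under the assumptions of Theorem \ref{T:main}, $\|\nabla_1\psi_N(t)\|\le C$ for
all $t$ and $N$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{P:kinetic} assuming Theorem \ref{T:pair}]
By symmetry and \eqref{E:pair} with $m=N$,
\begin{align*}
N^{-1}\langle\psi_N,H_N\psi_N\rangle
&=\|S_1\psi_N\|^2-\frac{N-1}{2N}\langle\psi_N,|V_{N12}|\psi_N\rangle\\
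&\ge\Big(1-\frac{b_0C_{gn}^4}{2}\Big)\|\nabla_1\psi_N\|^2
-\frac{C_V}{2}N^{2\beta-1}.
\end{align*}
The left side is conserved, and it is bounded above by (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:pair}]
Normalize $\Psi$, and let $\E$ be the expectation for the probability density
$|\Psi|^2$. Given $Y=(x_2,\dots,x_m)$, the variable $x_1$ has the conditional
density $\rho_Y=|\Psi(\cdot,Y)|^2/\|\Psi(\cdot,Y)\|^2$. By \eqref{E:GN},
\begin{equation}\label{E:cond}
\E\|\rho_Y\|^2=\int\frac{\|\Psi(\cdot,Y)\|_{L^4}^4}{\|\Psi(\cdot,Y)\|^2}\,dY
\le C_{gn}^4\|\nabla_1\Psi\|^2 ,
\end{equation}
where we integrate over those $Y$ with $\Psi(\cdot,Y)\neq0$.

Write $\hat f(\xi)=\int e^{-i\xi\cdot x}f(x)\,dx$. For fixed $\xi\in\R^2$, put
\[
c(\xi)=\E\, e^{-i\xi\cdot(x_1-x_2)},\qquad
Z=\frac1{m-1}\sum_{j=2}^m e^{i\xi\cdot x_j}.
\]
Since $|\Psi|^2$ is symmetric and $Z$ depends only on $Y$,
\[
c(\xi)=\E\big[e^{-i\xi\cdot x_1}Z\big]=\E\big[\hat\rho_Y(\xi)Z\big],
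\qquad
\E|Z|^2=\frac1{m-1}+\frac{m-2}{m-1}\,c(\xi).
\]
Hence $2|c|\le\E|\hat\rho_Y|^2+\E|Z|^2\le\E|\hat\rho_Y|^2+\frac1{m-1}+|c|$,
that is,
\[
|c(\xi)|\le\E|\hat\rho_Y(\xi)|^2+\frac1{m-1}.
\]
We have $\|\hat V_N\|_{L^\infty}\le b_0$ and
$\|\hat V_N\|_{L^1}=N^{2\beta}\|\hat V\|_{L^1}$. Since $V\le0$, Fourier
inversion and Plancherel give
\[
\E|V_{N12}|=|\E V_{N12}|\le\frac1{(2\pi)^2}\int|\hat V_N||c|\,d\xi
\le b_0\,\E\|\rho_Y\|^2+\frac{C_VN^{2\beta}}{m-1}.
\]
Now apply \eqref{E:cond}.
\end{proof}

\subsection{Energy Estimate for the Excited Particles}\label{S:excited}

Fix $\phi\in H^1(\R^2)$ with $\|\phi\|=1$. Let $p=|\phi\rangle\langle\phi|$ and
$q=1-p$, and let $p_j,q_j$ be these projections acting in $x_j$. The fraction
of excited particles is the operator
\[
n=\frac1N\sum_{j=1}^Nq_j,\qquad 0\le n\le1 .
\]
For a symmetric $\Phi\in H^1(\R^{2N})$ and $A\subset\{1,\dots,N\}$, define
\[
\Phi_A=\prod_{j\in A}q_j\prod_{j\notin A}p_j\,\Phi,\qquad
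n_A=\frac{|A|}N,\qquad
K_A(\Phi)=\frac1N\sum_{j\in A}\|\nabla_j\Phi_A\|^2 .
\]
The $\Phi_A$ are orthogonal and sum to $\Phi$. For any function $f$, the vector
$f(n)\Phi$ is again symmetric and in $H^1$, with
$(f(n)\Phi)_A=f(n_A)\Phi_A$. Moreover,
\begin{equation}\label{E:sums}
\sum_An_A\|\Phi_A\|^2=\|q_1\Phi\|^2,\qquad
\sum_AK_A(\Phi)=\|\nabla_1q_1\Phi\|^2 .
\end{equation}
The second identity holds because $\nabla_j$ commutes with $p_l$ for $l\ne j$,
so that $\sum_{A\ni j}\|\nabla_j\Phi_A\|^2=\|\nabla_jq_j\Phi\|^2$.

The next proposition is the many-body form of \eqref{E:GN} for $\eta$. A
related bound is used in \cite{JP}, with a constant that grows with $N$.

\begin{proposition}\label{P:excited}
Let $Q(\Phi)=\langle q_1q_2\Phi,|V_{N12}|q_1q_2\Phi\rangle$. If
$\beta\le\frac12$, then
\[
Q(\Phi)\le C\sum_An_A\big(\|\Phi_A\|^2+K_A(\Phi)\big).
\]
\end{proposition}

\begin{proof}
The operator $V_{Nij}$ commutes with $p_l$ for $l\ne i,j$. Together with the
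symmetry of $\Phi$, this gives
\[
N(N-1)Q(\Phi)=\sum_{i\ne j}\langle q_iq_j\Phi,|V_{Nij}|q_iq_j\Phi\rangle
=\sum_A\ \sum_{i,j\in A,\ i\ne j}\langle\Phi_A,|V_{Nij}|\Phi_A\rangle .
\]
Each $\Phi_A$ is a symmetric $H^1$ function of $(x_j)_{j\in A}$ multiplied by
$\prod_{l\notin A}\phi(x_l)$. By Theorem \ref{T:pair} with $m=|A|$, the inner
sum is at most
\[
|A|\big(b_0C_{gn}^4NK_A(\Phi)+C_VN^{2\beta}\|\Phi_A\|^2\big);
\]
it is empty if $|A|\le1$. Divide by $N(N-1)$.
\end{proof}

\section{Derivation of the 2D Focusing NLS}\label{S:derivation}

\subsection{Proof of Theorem \ref{T:main}}

We first recall the Cauchy theory of \eqref{E:NLS}. For $\phi_0\in\Sigma$ there
is a unique maximal solution $\phi\in C([0,T^*);\Sigma)$ with
$\phi,\nabla\phi\in L^4_{\rm loc}([0,T^*);L^4(\R^2))$. It conserves the mass and
the energy $\|S\phi\|^2-\frac{b_0}2\|\phi\|_{L^4}^4$, and $\|\nabla\phi(t)\|$ is
unbounded if $T^*<\infty$. See \cite[Proposition 2.5 and Corollary 2.6]{Carles}
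for $\omega\ne0$, and \cite[Chapter 4]{Caz} for $\omega=0$.

By (a) and (b), $\|\phi_0\|=1$. By \eqref{E:GN}, the energy is then at least
$(1-b_0C_{gn}^4/2)\|\nabla\phi\|^2$, so $T^*=\infty$. Put
$\Lambda(t)=1+\|\phi(t)\|_{L^\infty}$. Since
$W^{1,4}(\R^2)\subset L^\infty(\R^2)$, we have
\begin{equation}\label{E:phi}
\|\nabla\phi(t)\|\le C,\qquad \int_0^T\Lambda(t)^2\,dt<\infty
\quad\text{for all }T>0 .
\end{equation}

From now on, the objects of \S\ref{S:excited} are built from $\phi(t)$, and we
abbreviate $\psi=\psi_N(t)$ and $\delta=\delta_N$. Define
\[
W_{1j}=\frac{N-1}NV_{N1j}+b_0|\phi(x_1)|^2,\qquad
J(\Phi)=2\operatorname{Im}\langle q_1\Phi,W_{12}p_1\Phi\rangle .
\]
The theorem follows from two lemmas, which we prove in \S\ref{S:lemmas}.

\begin{lemma}[Differentiation]\label{L:diff}
For $s>0$, let $R_s=(s+n)^{-1}$. Then $t\mapsto\langle\psi,R_s\psi\rangle$ is
$C^1$, and
\[
\frac d{dt}\langle\psi,R_s\psi\rangle=-J(R_s\psi).
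\]
\end{lemma}

\begin{lemma}[Counting]\label{L:count}
If $\Lambda(t)<\infty$, then every $\Phi\in L^2_s(\R^{2N})$ satisfies
\[
|J(\Phi)|\le C\Lambda^2\big(\|q_1\Phi\|^2+\delta\|\Phi\|^2\big)+CQ(\Phi).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T:main} assuming Lemmas \ref{L:diff} and
\ref{L:count}]
Consider
\[
F(t)=\Big\langle\psi,\log\Big(1+\frac n\delta\Big)\psi\Big\rangle
=\int_\delta^\infty\Big(\frac1s-\langle\psi,R_s\psi\rangle\Big)ds .
\]
By Lemma \ref{L:diff} and Tonelli's theorem,
\begin{equation}\label{E:F}
F(t)\le F(0)+\int_0^t\int_\delta^\infty|J(R_s\psi)|\,ds\,d\tau ,
\end{equation}
where the integrand is evaluated at time $\tau$. For almost every $\tau$, Lemma
\ref{L:count}, Proposition \ref{P:excited} and \eqref{E:sums}, applied to
$\Phi=R_s\psi$, give
\[
|J(R_s\psi)|\le C\sum_A\frac{n_A+\delta}{(n_A+s)^2}
\big(\Lambda^2\|\psi_A\|^2+K_A(\psi)\big).
\]
The fraction has integral exactly $1$ over $s\in(\delta,\infty)$. Hence, by
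\eqref{E:sums},
\[
\int_\delta^\infty|J(R_s\psi)|\,ds
\le C\big(\Lambda^2+\|\nabla_1q_1\psi\|^2\big)\le C\Lambda^2 .
\]
The last step uses
$\|\nabla_1q_1\psi\|\le\|\nabla_1\psi\|+\|\nabla\phi\|\le C$, which holds by
Proposition \ref{P:kinetic} and \eqref{E:phi}.

For $0\le x\le1$, concavity gives
$x\log(1+1/\delta)\le\log(1+x/\delta)\le x/\delta$. Also
$\langle\psi,n\psi\rangle=\|q_1\psi\|^2=\Tr p\,(p-\gamma_N^{(1)})$, which is at
most $a_N\le\delta$ at time zero. Thus $F(0)\le1$, and \eqref{E:F} yields
\begin{equation}\label{E:depletion}
\|q_1\psi_N(t)\|^2\,\log\Big(1+\frac1\delta\Big)\le F(t)
\le1+C\int_0^t\Lambda(\tau)^2\,d\tau .
\end{equation}

It remains to pass to the trace norm. Unit vectors $f,g$ satisfy
$\Tr\big||f\rangle\langle f|-|g\rangle\langle g|\big|
=2(1-|\langle f,g\rangle|^2)^{1/2}$. Diagonalize $\gamma_N^{(k)}$, and use the
concavity of the square root and $1-p_1\cdots p_k\le q_1+\dots+q_k$. This gives
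\[
\Tr\big|\gamma_N^{(k)}-p^{\otimes k}\big|
\le2\big(1-\Tr p^{\otimes k}\gamma_N^{(k)}\big)^{1/2}
\le2\sqrt k\,\|q_1\psi\| .
\]
Together with \eqref{E:depletion} and \eqref{E:phi}, this proves
\eqref{E:rate}.
\end{proof}

\subsection{Proofs of Lemmas \ref{L:diff} and \ref{L:count}}\label{S:lemmas}

Both proofs are variants of computations in \cite{Pickl,KP,JP}. We write
$\rho=|\phi|^2$.

\begin{proof}[Proof of Lemma \ref{L:diff}]
Split $H_N=H_0+\mathcal V$ with $H_0=\sum_jS_j^2$. For fixed $N$, the operator
$\mathcal V$ is bounded. We remove the free flow by setting
$\tilde\psi=e^{itH_0}\psi$ and $\tilde\phi=e^{itS^2}\phi$. Then
\[
\partial_t\tilde\psi=-ie^{itH_0}\mathcal V\psi,\qquad
\partial_t\tilde\phi=ib_0e^{itS^2}(\rho\phi).
\]
Both right sides are continuous in $L^2$, because $H^1(\R^2)\subset L^6(\R^2)$.
Therefore $e^{itS^2}qe^{-itS^2}=1-|\tilde\phi\rangle\langle\tilde\phi|$ is $C^1$
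in operator norm, with derivative $e^{itS^2}i[b_0\rho,q]e^{-itS^2}$. Here
$[\rho,q]=|\phi\rangle\langle\rho\phi|-|\rho\phi\rangle\langle\phi|$ is bounded.

We may thus differentiate
$\langle\psi,R_s\psi\rangle
=\langle\tilde\psi,(s+e^{itH_0}ne^{-itH_0})^{-1}\tilde\psi\rangle$.
By the formula for the derivative of an inverse and the identity
$[\mathcal V,R_s]=-R_s[\mathcal V,n]R_s$,
\[
\frac d{dt}\langle\psi,R_s\psi\rangle=-\langle R_s\psi,BR_s\psi\rangle,
\qquad B=\frac1N\sum_{j=1}^Ni\big[\mathcal V+b_0\rho(x_j),q_j\big].
\]
Only the $N-1$ terms of $\mathcal V$ that involve $x_j$ fail to commute with
$q_j$. So, for the symmetric vector $\Phi=R_s\psi$,
\[
\langle\Phi,B\Phi\rangle=\langle\Phi,i[W_{12},q_1]\Phi\rangle
=i\langle\Phi,(p_1W_{12}q_1-q_1W_{12}p_1)\Phi\rangle=J(\Phi).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:count}]
We start with three operator bounds:
\begin{align}
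\big\||W_{12}|^{1/2}p_j\big\|_\op&\le C\Lambda\qquad(j=1,2),\label{E:op1}\\
\|W_{12}p_2\|_\op&\le C\Lambda^2N^\beta,\label{E:op2}\\
\|p_2W_{12}p_2p_1\|_\op&\le C\Lambda^2N^{-\beta}.\label{E:op3}
\end{align}
They rest on the identity $p_2f(x_1-x_2)p_2=(f*\rho)(x_1)p_2$, whose right side
has norm at most $\Lambda^2\|f\|_{L^1}$. Since
$|W_{12}|\le|V_{N12}|+b_0\Lambda^2$, the choice $f=|V_N|$ gives \eqref{E:op1},
with the roles of $x_1$ and $x_2$ exchanged for $j=1$. The choice $f=V_N^2$
gives \eqref{E:op2}, because $\|V_N\|=N^\beta\|V\|$. Finally,
$p_2W_{12}p_2=r(x_1)p_2$, where, as $\int V=-b_0$,
\[
r(x)=\int V(y)\big(\rho(x-N^{-\beta}y)-\rho(x)\big)dy-\frac1N(V_N*\rho)(x).
\]
By \eqref{E:phi}, $\|r\|\le CN^{-\beta}\|\nabla\rho\|+CN^{-1}\|\rho\|
\le C\Lambda N^{-\beta}$. Since $\|rp\|_\op=\|r\phi\|\le\Lambda\|r\|$, this
proves \eqref{E:op3}.

Now write $J(\Phi)=2\operatorname{Im}(I+II)$ with
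\[
I=\langle q_1\Phi,W_{12}p_1q_2\Phi\rangle,\qquad
II=\langle q_1\Phi,W_{12}p_1p_2\Phi\rangle .
\]

\emph{The term $I$.} Splitting $q_1\Phi=p_2q_1\Phi+q_1q_2\Phi$, we get from
\eqref{E:op1} and $|W_{12}|\le|V_{N12}|+b_0\Lambda^2$ that
\[
\big\||W_{12}|^{1/2}q_1\Phi\big\|\le C\Lambda\|q_1\Phi\|+Q(\Phi)^{1/2}.
\]
By Cauchy--Schwarz, \eqref{E:op1}, and $\|q_2\Phi\|=\|q_1\Phi\|$,
\[
|I|\le\big\||W_{12}|^{1/2}q_1\Phi\big\|\,\big\||W_{12}|^{1/2}p_1q_2\Phi\big\|
\le C\Lambda^2\|q_1\Phi\|^2+Q(\Phi).
\]

\emph{The term $II$.} The vectors $q_1\Phi$ and $u=p_1\Phi$ are symmetric in
$x_2,\dots,x_N$. Hence
\[
II=\langle q_1\Phi,\Xi\rangle,\qquad
\Xi=\frac1{N-1}\sum_{j=2}^NW_{1j}p_ju,
\]
and
\[
\|\Xi\|^2=\frac1{N-1}\|W_{12}p_2u\|^2
+\frac{N-2}{N-1}\langle W_{12}p_2u,W_{13}p_3u\rangle .
\]
Each of $W_{12},p_2$ commutes with each of $W_{13},p_3$. It follows that
$p_2W_{12}W_{13}p_3=W_{13}p_3p_2W_{12}$, and so, by symmetry,
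\[
|\langle W_{12}p_2u,W_{13}p_3u\rangle|
=|\langle p_3W_{13}u,p_2W_{12}u\rangle|\le\|p_2W_{12}u\|^2 .
\]
By \eqref{E:op1}, $\|p_2W_{12}p_1\|_\op\le C\Lambda^2$. Splitting
$u=p_1q_2\Phi+p_2p_1\Phi$ and using \eqref{E:op3}, we obtain
\[
\|p_2W_{12}u\|\le C\Lambda^2\big(\|q_1\Phi\|+N^{-\beta}\|\Phi\|\big).
\]
Together with \eqref{E:op2}, this gives
\[
\|\Xi\|^2\le C\Lambda^4\big(\|q_1\Phi\|^2
+(N^{2\beta-1}+N^{-2\beta})\|\Phi\|^2\big).
\]
Since $N^{2\beta-1}+N^{-2\beta}\le\delta$, we conclude that
\[
|II|\le\|q_1\Phi\|\,\|\Xi\|
\le C\Lambda^2\big(\|q_1\Phi\|^2+\delta\|\Phi\|^2\big).
\]
This proves the lemma, and completes the proof of Theorem \ref{T:main}.
\end{proof}

\begin{remark}
The restriction $\beta<\frac12$ comes from two diagonal terms of size
$N^{2\beta-1}$: one in $\E|Z|^2$, after integration against $|\hat V_N|$, and
one in $\|\Xi\|^2$. The argument as written does not reach the range
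$\frac12\le\beta<\frac34$ of \cite{LNR2}, and we do not claim that the rate in
\eqref{E:rate} is optimal.
\end{remark}

\end{document}
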